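\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}

\title[Bounded cohomology and Kodaira dimension]{Bounded cohomology and Kodaira dimension of symplectic four-manifolds with $b^+=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Gromov norm on the second homology of a symplectic $4$-manifold with $b^+=1$ in terms of the canonical class and the intersection form. It follows that such a manifold is of general type if it has two bounded classes of degree two with non-zero product. This happens, for example, if it dominates a quotient of the ball or of the bidisk. We also show that $b^-\leq 5$ if the manifold is symplectic for both orientations.
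\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler surface with non-zero simplicial volume is of general type, see~\cite{PP}. Zhang~\cite{Z} asked whether the same holds for symplectic $4$-manifolds. A positive answer would imply that a symplectic $4$-manifold is of general type whenever it dominates, that is, maps with non-zero degree to, a compact quotient of the ball or of the bidisk. We prove this last statement for manifolds with $b^+=1$. More precisely, the product of two bounded classes of degree two on such a manifold is bounded in terms of their norms and of $c_1^2$ of the minimal model.

The K\"ahler case rests on the classification of surfaces. Quantitative bounds for K\"ahler surfaces and for a special class of symplectic manifolds were recently given in~\cite{MZZ}. In Kodaira dimension zero, the bounds of Bauer~\cite{Ba} and Li~\cite{Li} rule out targets whose finite covers have large Betti numbers. In Kodaira dimension one there is no classification, and we know of no earlier result that does not assume a geometric or complex structure.

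Our second application concerns Kotschick's conjecture that the gauge-theoretic invariants of a simply connected $4$-manifold vanish for one of its orientations~\cite{K92}, and Yasui's question whether such a manifold with $b^+>1$ can be symplectic for both~\cite{Y}. The known results assume a K\"ahler structure~\cite{Le,K97}, or the absence of $1$-handles together with congruences on $b^\pm$, see~\cite{Y,KNY}. We show that no $4$-manifold with $b^+=1$ and $b^-\geq 6$ is symplectic for both orientations, whatever its fundamental group.

Neither problem is settled here in full. The argument needs $b^+=1$, and it says nothing about bounded classes of degree four that are not sums of products.

The technique of comparing the genus of a curve produced by Taubes's theorem with a lower bound coming from the fundamental group is due to Kotschick~\cite{K98} and Endo--Kotschick~\cite{EK}, who applied it to the canonical class. We apply it to the curves supplied by the wall-crossing formula. Their genus is quadratic in the homology class, which is too large for our purpose. We make it linear by imposing two points of high multiplicity, a device familiar from symplectic packing problems~\cite{Bi}.

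\section{The main theorems}

All manifolds are closed, connected and oriented, and we identify homology and cohomology by Poincar\'e duality. Let $(X,\omega)$ be a symplectic $4$-manifold with $b^+=1$ and canonical class $K$. Its closed forward cone is
$$
\PP=\{\alpha\in H^2(X;\R)\mid \alpha^2\geq 0,\ \alpha\cdot[\omega]\geq 0\}\ .
$$
This cone is its own dual with respect to the intersection form, and its null rays are extremal. If $b^-\geq 1$, it is the convex hull of its null rays.

We include blow-ups when we speak of rational or ruled manifolds. These have Kodaira dimension $\kappa=-\infty$. If $X$ is minimal and not rational or ruled, then $K\in\PP$ by Liu's theorem~\cite{Liu}. In this case $\kappa=0$ if $K$ is torsion, $\kappa=1$ if $K^2=0$ and $K$ is not torsion, and $\kappa=2$ (general type) if $K^2>0$. In general $\kappa$ is that of the minimal model.

We write $\|\alpha\|_1$ for the Gromov seminorm of a real homology class~\cite{G}. It does not increase under continuous maps. The fundamental class of a surface of genus $g$ has seminorm $\max(0,4g-4)$.

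\begin{thm}\label{t:norm}
Let $X$ be a minimal symplectic $4$-manifold with $b^+=1$ which is not rational or ruled. Then every $\alpha\in\PP$ satisfies
\begin{equation}\label{eq:norm}
\|\alpha\|_1\leq 4\left(K\cdot\alpha+\sqrt{\alpha^2}\right)\ .
\end{equation}
\end{thm}

We first record two standard facts, compare~\cite{LL2}. For an almost complex structure $J$, a \emph{$J$-cycle} is a finite, possibly empty, sum $\sum n_jC_j$ of distinct irreducible closed $J$-holomorphic curves with positive integer coefficients. For an integral class $e$ we put $d(e)=e^2-K\cdot e$. The arithmetic genus of a curve $C$ is defined by $2p(C)-2=C^2+K\cdot C$.

\begin{lem}\label{l:exist}
Let $(X,\omega)$ be symplectic with $b^+=1$, and let $e$ be an integral class with $d(e)\geq b_1(X)$ and $(K-e)\cdot[\omega]<0$. Then $e$ is represented by a $J$-cycle for every compatible $J$.
\end{lem}

\begin{proof}
Twist the canonical $\mathrm{Spin}^c$ structure by $e$. The Seiberg--Witten moduli space has expected dimension $d(e)$, and both $d(e)$ and $b_1(X)$ are even. Consider the invariant defined by inserting a basis of $H_1(X;\Z)$ modulo torsion and $\frac12(d(e)-b_1(X))$ points. By the wall-crossing formula~\cite{LL1,OT}, its values in the two chambers differ by $\pm 1$.

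Charge conjugation exchanges the chambers and replaces $e$ by $K-e$. So for one of these two classes an invariant is non-zero in the chamber of Taubes's perturbation by $r\omega$, $r\gg 0$. For that class the perturbed equations have solutions for all large $r$. By Taubes's compactness theorem~\cite[Theorem~1.3]{T}, such a class is represented by a $J$-cycle. As $K-e$ has negative area, the class is $e$.
\end{proof}

\begin{lem}\label{l:generic}
Let $X$ be a symplectic $4$-manifold which is not rational or ruled. For a generic compatible $J$, every irreducible $J$-holomorphic curve $C$ is either an embedded sphere of square $-1$, or satisfies
$$
p(C)\geq 1\ ,\qquad C^2\geq 0\ ,\qquad \|C\|_1\leq 2(C^2+K\cdot C)\ .
$$
\end{lem}

\begin{proof}
Let $g$ be the genus of the normalisation of $C$. By the adjunction inequality~\cite{M2}, we have $g\leq p(C)$, with equality only if $C$ is embedded. For generic $J$ the index of $C$ is non-negative, which means $K\cdot C\leq g-1$. Hence
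$$
C^2=2p(C)-2-K\cdot C\geq p(C)-1\ .
$$
If $p(C)\geq 1$, then $C^2\geq 0$ and $\|C\|_1\leq\max(0,4g-4)\leq 4p(C)-4$.

If $p(C)=0$, then $C$ is an embedded sphere of square at least $-1$. By McDuff's theorem~\cite{M1}, a symplectic sphere of non-negative square exists only in a rational or ruled manifold. So $C^2=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:norm}]
Both sides of~\eqref{eq:norm} are continuous and positively homogeneous. We may therefore assume that $\alpha$ is integral with $\alpha^2>0$, so that $\alpha\cdot[\omega]>0$.

Blow up two points of $X$ with the same weight $\delta$, chosen so small that
\begin{equation}\label{eq:delta}
\delta\sqrt{\alpha^2}<\alpha\cdot[\omega]\ .
\end{equation}
The blow-up $\tilde X$ has exceptional classes $E_1$ and $E_2$, and
$$
\tilde K=K+E_1+E_2\ ,\qquad [\tilde\omega]=[\omega]-\delta(E_1+E_2)\ .
$$
As $X$ is minimal and not rational or ruled, every symplectic sphere of square $-1$ in $\tilde X$ represents $E_1$ or $E_2$, see~\cite{M3}. Fix $J$ on $\tilde X$ as in Lemma~\ref{l:generic}.

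For a large integer $k$, put $L=k\alpha$ and $N=L^2-K\cdot L-b_1(X)>0$. Let $m_1$ be the largest non-negative integer with $m_1(m_1+1)\leq N$. The remainder $N_1=N-m_1(m_1+1)$ is less than $2m_1+2$. Let $m_2$ be the largest non-negative integer with $m_2(m_2+1)\leq N_1$. As $k\to\infty$ we have
\begin{equation}\label{eq:m}
m_1=k\sqrt{\alpha^2}+O(1)\ ,\qquad m_2=O(\sqrt k)\ .
\end{equation}
The class $e=L-m_1E_1-m_2E_2$ on $\tilde X$ has
$$
d(e)=L^2-K\cdot L-m_1(m_1+1)-m_2(m_2+1)\ ,
$$
and therefore
\begin{equation}\label{eq:d}
b_1(X)\leq d(e)<b_1(X)+2m_2+2\ .
\end{equation}
Its area is $k\,\alpha\cdot[\omega]-\delta(m_1+m_2)$, which tends to infinity by~\eqref{eq:delta} and~\eqref{eq:m}. So for large $k$, Lemma~\ref{l:exist} gives a $J$-cycle in the class $e$.

Delete the exceptional spheres from this cycle. What remains is a cycle $\sum n_jC_j$ in a class
$$
e'=L-\mu_1E_1-\mu_2E_2\ ,\qquad \mu_i\geq m_i\ .
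$$
Its components have non-negative squares, and distinct components intersect non-negatively. Thus $\sum n_jC_j^2\leq (e')^2$. The blow-down map sends $e'$ to $L$, so Lemma~\ref{l:generic} yields
$$
\|L\|_1\leq\sum n_j\|C_j\|_1\leq 2\left((e')^2+\tilde K\cdot e'\right)\ .
$$
The function $\mu(\mu-1)$ is non-decreasing on the non-negative integers. Hence
\begin{align*}
(e')^2+\tilde K\cdot e'&=L^2+K\cdot L-\sum\mu_i(\mu_i-1)\\
&\leq L^2+K\cdot L-\sum m_i(m_i-1)\\
&=d(e)+2K\cdot L+2m_1+2m_2\ .
\end{align*}
Together with~\eqref{eq:m} and~\eqref{eq:d}, this gives
$$
k\|\alpha\|_1\leq 4k\,K\cdot\alpha+4k\sqrt{\alpha^2}+O(\sqrt k)\ .
$$
Dividing by $k$ and passing to the limit proves~\eqref{eq:norm}.
\end{proof}

A real cohomology class $\beta$ is \emph{bounded} if it is represented by a bounded singular cocycle. We write $\|\beta\|_\infty$ for the infimum of the sup-norms of such cocycles. Then $|\beta\cdot\alpha|\leq\|\beta\|_\infty\|\alpha\|_1$ for all $\alpha$, and Theorem~\ref{t:norm} has the following dual form.

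\begin{thm}\label{t:bounded}
Let $X$ be as in Theorem~\ref{t:norm}, and let $\beta,\beta'\in H^2(X;\R)$ be bounded. If $b^-\geq 1$, then $4\|\beta\|_\infty K\pm\beta\in\PP$, and
\begin{equation}\label{eq:product}
|\beta\cdot\beta'|\leq 16\,\|\beta\|_\infty\|\beta'\|_\infty\,K^2\ .
\end{equation}
If $b^-=0$, then~\eqref{eq:product} holds with $64$ in place of $16$. If $K^2=0$, then $\beta$ is a real multiple of $K$.
\end{thm}

\begin{proof}
Put $a=4\|\beta\|_\infty$ and $a'=4\|\beta'\|_\infty$, and suppose first that $b^-\geq 1$. For a null class $n\in\PP$, Theorem~\ref{t:norm} gives $|\beta\cdot n|\leq a\,K\cdot n$. The null classes generate $\PP$, which is self-dual, so $aK\pm\beta\in\PP$. Likewise $a'K\pm\beta'\in\PP$. For $\epsilon=\pm1$ we obtain
\begin{align*}
0&\leq(aK+\beta)\cdot(a'K+\epsilon\beta')+(aK-\beta)\cdot(a'K-\epsilon\beta')\\
&=2aa'K^2+2\epsilon\,\beta\cdot\beta'\ ,
\end{align*}
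which is~\eqref{eq:product}.

If $b^-=0$, the intersection form is $\langle 1\rangle$. As $K$ is characteristic, it spans $H^2(X;\R)$ and $K^2\geq 1$. Theorem~\ref{t:norm} then gives $\|K\|_1\leq 8K^2$. The claim follows from $\beta\cdot\beta'=(\beta\cdot K)(\beta'\cdot K)/K^2$.

Finally, suppose $K^2=0$. Then $b^-\geq 1$ by the previous paragraph. The classes $aK\pm\beta$ lie in $\PP$, and their sum $2aK$ is zero or spans an extremal ray. So both are multiples of $K$, and hence so is $\beta$.
\end{proof}

\begin{rem}
The factor $4$ in~\eqref{eq:norm} cannot be replaced by a number less than $2$. Take a surface with $p_g=0$ which is the quotient of a product of curves of genus at least two by a free diagonal action, such as Beauville's surface. Let $F$ be the image of one factor. The Euler class of the corresponding representation in $PSL(2,\R)$ has norm at most $\frac12$ and takes the value $\pm K\cdot F$ on $F$. Thus $F^2=0$ and $\|F\|_1\geq 2K\cdot F$.
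\end{rem}

\begin{rem}
Non-zero bounded classes do occur when $K^2=0$. Perform logarithmic transformations of orders $2$, $3$ and $7$ on a rational elliptic surface. The fiber class is then pulled back from a hyperbolic triangle group, so it is bounded, and $K$ is a non-zero multiple of it.
\end{rem}

\section{Mapping degrees and orientations}

We now drop the assumption of minimality.

\begin{cor}\label{c:product}
Let $X$ be a symplectic $4$-manifold with $b^+=1$, and let $\beta,\beta'\in H^2(X;\R)$ be bounded. If $\kappa(X)\leq 1$, then $\beta\cdot\beta'=0$. If $\kappa(X)=2$, then
$$
|\beta\cdot\beta'|\leq 64\,\|\beta\|_\infty\|\beta'\|_\infty\,c_1^2(X_{\min})\ .
$$
If $\kappa(X)=0$, the map $H^2_b(X;\R)\to H^2(X;\R)$ is zero.
\end{cor}

\begin{proof}
By Gromov's mapping theorem~\cite{G}, a map that is an isomorphism on fundamental groups induces an isometric isomorphism in bounded cohomology. If $X$ is rational or ruled, it has such a map to a point or to a surface, so $\beta\cdot\beta'=0$.

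Otherwise we apply the mapping theorem to the blow-down $X\to X_{\min}$, which has degree one. It shows that $\beta$ and $\beta'$ are pulled back from bounded classes on $X_{\min}$ with the same norms and the same product. Now use Theorem~\ref{t:bounded}.
\end{proof}

\subsection{Maps of non-zero degree}

\begin{cor}\label{c:degree}
Let $Y$ be one of the following:
\begin{enumerate}
\item a compact complex surface covered by the ball or by the bidisk, or
\item an aspherical $4$-manifold with word-hyperbolic fundamental group and $b_2(Y)>0$.
\end{enumerate}
Then every symplectic $4$-manifold with $b^+=1$ which dominates $Y$ is of general type.
\end{cor}

\begin{proof}
In both cases $Y$ has two bounded classes of degree two with non-zero product. In the first case the class of the invariant K\"ahler form is bounded by~\cite{DT}. In the second case every class of degree two is bounded by~\cite{Mi}, and we use Poincar\'e duality. The pull-backs of these classes under a map of non-zero degree are again bounded with non-zero product, so Corollary~\ref{c:product} applies.
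\end{proof}

The corollary has content when the cohomology of $Y$ does not already exclude such a map. This is the case for fake projective planes, and for bidisk quotients with $p_g=0$.

\subsection{The opposite orientation}

Let $\bar X$ denote $X$ with its orientation reversed. The adjunction inequality of $\bar X$ can take the place of the Gromov seminorm. We use it in the following form~\cite{KM,OS}. Suppose that a $4$-manifold with $b^+>1$ has Seiberg--Witten simple type and a basic class $c$. Then it contains no embedded sphere of positive square, and every embedded connected surface $\Sigma$ of genus $g\geq 1$ satisfies
\begin{equation}\label{eq:adj}
|c\cdot\Sigma|+\Sigma^2\leq 2g-2\ .
\end{equation}
Symplectic $4$-manifolds with $b^+>1$ satisfy these hypotheses by the work of Taubes~\cite{T}.

\begin{thm}\label{t:reverse}
Let $X$ be a symplectic $4$-manifold with $b^+=1$ and $b^-\geq 6$. If $\bar X$ has simple type, then it has no Seiberg--Witten basic class. In particular, $\bar X$ is not symplectic.
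\end{thm}

\begin{proof}
Put $b=b^-(X)$, and suppose that $c$ is a basic class of $\bar X$. All products below are taken in $X$.

An exceptional sphere in $X$ would have square $+1$ in $\bar X$, so $X$ is minimal. As $b>1$, it is therefore not rational or ruled. Liu's inequality $K^2=9-4b_1(X)-b\geq 0$ forces $b_1(X)=0$. Using simple type for $\bar X$, we have
\begin{equation}\label{eq:squares}
K^2=9-b\ ,\qquad c^2=-\bigl(2\chi(X)-3\sigma(X)\bigr)=-(3+5b)\ .
\end{equation}

Let $e$ be an integral class with $d(e)=0$ and $(K-e)\cdot[\omega]<0$. By Lemmas~\ref{l:exist} and~\ref{l:generic}, it is represented by a cycle $\sum n_jC_j$ with $p(C_j)\geq 1$ and $C_j^2\geq 0$. Each $C_j$ can be perturbed to an immersed curve with positive double points~\cite{M2}. Resolving these gives an embedded connected surface of genus $p(C_j)$, whose square in $\bar X$ is $-C_j^2$. So~\eqref{eq:adj} reads $|c\cdot C_j|\leq 2C_j^2+K\cdot C_j$. Summing, and using $e^2=K\cdot e$, we find
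\begin{equation}\label{eq:three}
|c\cdot e|\leq 2e^2+K\cdot e=3K\cdot e\ .
\end{equation}

Next let $n\in\PP$ be a null class which is primitive in the unimodular lattice $H^2(X;\Z)/\mathrm{torsion}$. As $K$ is characteristic, $K\cdot n$ is even. Choose integral classes $h$ and $w$ with
$$
2h\cdot n-K\cdot n=2\ ,\qquad w\cdot n=0\ ,\qquad w^2<0\ .
$$
For integers $t$ and $j$ we then have
$$
d(tn+jw+h)=2t+d(jw+h)\ .
$$
The last term is even, so we may put $t_j=-\frac12 d(jw+h)$ and $e_j=t_jn+jw+h$. Then $d(e_j)=0$. As $j\to\infty$, the number $t_j$ grows like a positive multiple of $j^2$. Hence $e_j/t_j\to n$ and $e_j\cdot[\omega]\to\infty$. Applying~\eqref{eq:three} to $e_j$ and passing to the limit gives
$$
|c\cdot n|\leq 3K\cdot n\ .
$$

An indefinite unimodular lattice has a non-zero isotropic vector, so its rational null rays are dense among all null rays. Thus the last inequality holds for all null classes in $\PP$, and $3K\pm c\in\PP$. Adding the squares of these two classes and using~\eqref{eq:squares}, we obtain
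$$
0\leq 9K^2+c^2=78-14b\ .
$$
This contradicts $b\geq 6$.
\end{proof}

\begin{rem}
If $X$ has $b^+=1$ and is symplectic for both orientations, then $b^-$ is odd, because both orientations are almost complex. The value $b^-=1$ occurs, for example for $S^2\times S^2$ and for Beauville's surface. Theorem~\ref{t:reverse} leaves only $b^-=3$ and $b^-=5$ undecided.
\end{rem}

\end{document}
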